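\documentclass[12pt]{amsart}

\newcommand{\R}{\mathbb R}
\newcommand{\VV}{\mathbf V}
\newcommand{\EN}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\oo}{\mathrm o}
\newcommand{\ter}{\mathrm t}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\title[An elementary approach to discounted H--J equations]
{An elementary approach to discounted Hamilton--Jacobi equations on networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Pozza and Siconolfi on comparison, existence and representation of solutions for discounted Hamilton--Jacobi equations on a finite network. The Hamiltonians are only continuous and coercive, and loops and multiple arcs are allowed. The main step is a maximum principle on one arc, which we deduce from a mean value inequality and the intermediate value theorem. It handles interior points and vertices together, with no doubling of variables and no regularization.
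\end{abstract}

\maketitle

\section{Introduction}

This note deals with discounted Hamilton--Jacobi equations on networks of arbitrary geometry. Its purpose is to prove the main theorem of Pozza and Siconolfi \cite{PS}, under the original hypotheses, using only one-variable calculus.

Each arc $\ga$ of a finite network $\Gamma$ carries an equation
\[
\la\,u+H_\ga(s,u')=0\qquad\hbox{in $(0,1)$,}
\]
where $\la>0$ and $H_\ga$ is continuous and coercive, possibly nonconvex. A solution on $\Gamma$ is a continuous function that solves all these equations in the viscosity sense and, at each vertex, satisfies a state constraint condition along at least one arc. The theorem says that subsolutions lie below supersolutions, that exactly one solution exists, and that its trace on the vertices is the only solution of a discrete functional equation. The trace is moreover given by a formula involving the paths and cycles of the network. This is the content of \cite[Theorems 4.2, 4.4--4.6, 6.1 and 6.6]{PS}, and of Theorems \ref{comparison}, \ref{existence}, \ref{discrete} and \ref{main} below.

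The proof in \cite{PS} follows the scheme of Siconolfi and Sorrentino \cite{SS}. On a single arc it quotes the classical comparison principle, and adds an argument with sup--convolutions and Clarke gradients to reach the endpoints. It then checks that the formula solves the discrete equation, by removing cycles from paths, and returns to $\Gamma$ through a solvability criterion for two-point Dirichlet problems. The vertex condition is due to Lions and Souganidis \cite{LS1}, who treat one junction and observe that their method is local. They prove comparison by doubling the variables on all the branches, with the shifted penalization of Soner \cite{Soner}, and appeal to Perron's method for existence.

Here the analysis rests on Proposition \ref{key}: the difference between a subsolution $v$ and a supersolution $w$ cannot have a positive maximum inside an arc, or at an endpoint where $w$ satisfies the state constraint condition. The statement is classical, see \cite{CL}, \cite{Soner}, \cite{CDL}; what we contribute is its proof. Near such a maximum, the supergradients of $v$ and the subgradients of $w$ lie on opposite sides of one level of the Hamiltonian. The intermediate value theorem provides a number $m$ at that level such that, to the left of the maximum point, $v$ has a slope above $m$ and $w$ has a slope below $m$. Neither slope can afterwards cross $m$. Hence $v-w$ keeps growing past the maximum point or, if that point is the end of the arc, $w$ violates the state constraint condition.

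Both ingredients have precedents. A slope at an intermediate level of the Hamiltonian is chosen in \cite[Lemma 3.1]{LS2}, to handle Kirchhoff conditions after a blow-up; interior maxima are left there to the classical theory. The impossibility of crossing a forbidden slope is used in homogenization by Armstrong, Tran and Yu, through \cite[Lemma 2.6]{ATY}.

The second simplification is to reverse the order of \cite{PS}. As in \cite{LS1}, we obtain the solution directly on $\Gamma$ by Perron's method \cite{Ishii}. We then read off the formula by following optimal arcs backward until a vertex repeats. This last device is the one used for $\la$--Aubry sets in \cite[Proposition 7.4]{PS}, after \cite[Proposition 6.15]{SS}; an abstract version is in \cite{Gershuni}. Once a solution is known to exist it gives both representation formulae of \cite{PS} together, and neither the Dirichlet criterion nor the removal of cycles is needed. We do not discuss the limit $\la\to0$, which is studied in \cite{PS} under further hypotheses.

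Section \ref{setting} contains the hypotheses and the definitions. Section \ref{local} is about a single arc, and Section \ref{network} about comparison and existence on $\Gamma$. The discrete equation is treated in Section \ref{dfe}, and the representation formulae in Section \ref{formulae}. Appendix \ref{graphs} fixes the terminology on networks, and Appendix \ref{perron} proves the two standard lemmas of Perron's method, so that no result is quoted from the literature.

\section{Setting of the problem}\label{setting}

Let $\Gamma\subset\R^N$ be a network with a finite set $\EN$ of oriented arcs $\ga:[0,1]\to\Gamma$ and with vertex set $\VV$. We write $\oo(\ga)=\ga(0)$, $\ter(\ga)=\ga(1)$, and denote by $-\ga$ the reversed arc; see Appendix \ref{graphs}. Each arc has a Hamiltonian $H_\ga:[0,1]\times\R\to\R$, with
\begin{equation}\label{reverse}
H_{-\ga}(s,p)=H_\ga(1-s,-p).
\end{equation}
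Our only hypotheses are continuity and coercivity:
\begin{itemize}
\item[{\bf (H1)}] $H_\ga$ is continuous;
\item[{\bf (H2)}] $H_\ga(s,p)\to+\infty$ as $|p|\to\infty$, uniformly in $s$.
\end{itemize}
We fix $\la>0$ and consider on each arc the equation
\begin{equation}\label{HJg}\tag{{\bf HJ}$\ga_\la$}
\la\,v+H_\ga(s,v')=0,
\end{equation}
and on the network the problem
\begin{equation}\label{HJ}\tag{{\bf HJ}$\Gamma_\la$}
\la\,u\circ\ga+H_\ga(s,(u\circ\ga)')=0\qquad\hbox{for all $\ga\in\EN$.}
\end{equation}

\begin{Definition}
Let $v\in C([0,1])$ and $s\in(0,1]$. A function $\varphi$, of class $C^1$ near $s$, is a \emph{supertangent} to $v$ at $s$ if $\varphi(s)=v(s)$ and $\varphi\ge v$ in a neighborhood of $s$ in $[0,1]$. The number $\varphi'(s)$ is then a \emph{supergradient}, and $D^+v(s)$ is the set of these numbers. Reversing the inequality defines \emph{subtangents}, \emph{subgradients} and $D^-v(s)$.
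\end{Definition}

\begin{Definition}
A function $v\in C([0,1])$ is a \emph{subsolution} to \eqref{HJg} if
\[
\la\,v(s)+H_\ga(s,p)\le0\qquad\hbox{for all $s\in(0,1)$, $p\in D^+v(s)$.}
\]
A function $w\in C([0,1])$ is a \emph{supersolution at} $s\in(0,1]$ if
\[
\la\,w(s)+H_\ga(s,p)\ge0\qquad\hbox{for all $p\in D^-w(s)$,}
\]
and a supersolution in a set if this holds at each of its points. For $s=1$ the requirement is known as the \emph{state constraint condition}.
\end{Definition}

\begin{Definition}\label{defsol}
A function $u\in C(\Gamma)$ is a \emph{subsolution} to \eqref{HJ} if every $u\circ\ga$ is a subsolution to \eqref{HJg}. It is a \emph{supersolution} if
\begin{itemize}
\item[{\bf i)}] every $u\circ\ga$ is a supersolution to \eqref{HJg} in $(0,1)$;
\item[{\bf ii)}] each vertex is the terminal point of some arc $\ga$ for which $u\circ\ga$ is a supersolution at $1$ as well.
\end{itemize}
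It is a \emph{solution} if it has both properties.
\end{Definition}

These are the notions of \cite[Section 2]{PS}. By \eqref{reverse}, $v(s)$ is a subsolution on $\ga$ exactly when $v(1-s)$ is one on $-\ga$, so this property need only be checked for one orientation of each arc. All sufficiently negative constants are subsolutions.

\section{Local analysis on an arc}\label{local}

Throughout the section the arc $\ga$ is fixed, $H=H_\ga$, and sub- and supersolutions refer to \eqref{HJg}. We start with a mean value inequality, of a kind familiar in nonsmooth analysis.

\begin{Lemma}\label{mean}
Let $v\in C([0,1])$ and $0\le a<b\le1$. There are $c\in(a,b)$ and $p\in D^+v(c)$ with $v(b)-v(a)\le p\,(b-a)$.
\end{Lemma}

\begin{proof}
Subtracting an affine function, we may assume $v(a)=v(b)=0$. If $v\ge0$ in $[a,b]$, then $v$ has a local maximum in $(a,b)$ and we take $p=0$. Otherwise $v(a')<v(b')$ for some $a<a'<b'<b$. For small $\varepsilon>0$, the function $v(s)-\varepsilon/(b-s)$ is also smaller at $a'$ than at $b'$, and it tends to $-\infty$ as $s\uparrow b$. It therefore has a local maximum at some $c\in(a',b)$, and we take $p=\varepsilon/(b-c)^2$.
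\end{proof}

The next result is the core of the paper.

\begin{Proposition}[Maximum principle]\label{key}
Let $b\in(0,1]$, let $v$ be a subsolution, and let $w$ be a supersolution in $(0,1)\cup\{b\}$. If $v-w$ attains its maximum over $[0,1]$ at $b$, then $v(b)\le w(b)$.
\end{Proposition}

\begin{proof}
Suppose that $v(b)>w(b)$, and consider the three quantities
\[
\la\,w(s)+H(s,p),\quad h(p):=\la\,\frac{v(b)+w(b)}2+H(b,p),\quad \la\,v(s)+H(s,p).
\]
By {\bf (H2)} there is $R$ such that they are all positive for $|p|>R$. By {\bf (H1)} they are in strictly increasing order for $|p|\le R$ and $s$ in a small interval $[a,z]$, where $a<b<z<1$ if $b<1$, and $a<b=z$ if $b=1$. Thus, for $s\in[a,z]$, the third quantity is positive whenever $h(p)\ge0$, and the first is negative whenever $h(p)\le0$. Consequently
\begin{equation}\label{sign}
\begin{aligned}
h&<0\quad\hbox{on $D^+v(s)$, for $s\in(a,z)$,}\\
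h&>0\quad\hbox{on $D^-w(s)$, for $s\in(a,z]$.}
\end{aligned}
\end{equation}

Lemma \ref{mean}, applied to $v$ and to $-w$, gives $c,d\in(a,b)$, $p\in D^+v(c)$ and $q\in D^-w(d)$ with
\[
q\le\frac{w(b)-w(a)}{b-a}\le\frac{v(b)-v(a)}{b-a}\le p;
\]
the middle inequality holds because $b$ maximizes $v-w$. Since $h(p)<0<h(q)$, there is $m$ with
\[
q<m<p\qquad\hbox{and}\qquad h(m)=0.
\]

The function $v(s)-ms$ has the positive supergradient $p-m$ at $c$, so it is smaller at some $c'\in(a,c)$ than at $c$. By \eqref{sign} it has no local maximum in $(a,z)$. Hence $z$ is its only maximizer in $[c',z]$. Symmetrically, $z$ is the only minimizer of $w(s)-ms$ in $[d',z]$, for some $d'\in(a,d)$.

If $b<z$, these two facts give $(v-w)(z)>(v-w)(b)$, against the choice of $b$. If $b=z=1$, the second one gives $m\in D^-w(1)$, against \eqref{sign}.
\end{proof}

The following two lemmas are the usual halves of Perron's method \cite{Ishii}. They are proved in Appendix \ref{perron}.

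\begin{Lemma}\label{sup}
The pointwise supremum of a nonempty family of subsolutions is finite, continuous, and a subsolution.
\end{Lemma}

\begin{Lemma}\label{bump}
Let $v$ be a subsolution that is not a supersolution at $b\in(0,1]$, and let $J$ be a neighborhood of $b$ in $[0,1]$. For every sufficiently small $\de>0$ there is a subsolution equal to $v$ outside $J$ and to $v(b)+\de$ at $b$.
\end{Lemma}

As in \cite{PS}, we set for $\al\in\R$
\[
u_\al(s)=\sup\{v(s)\mid v\ \hbox{subsolution},\ v(0)\le\al\},\qquad \rho(\al,\ga)=u_\al(1).
\]

\begin{Corollary}\label{rho}\hfill
\begin{itemize}
\item[{\bf i)}] If $w$ is a supersolution in $(0,1]$, then $w(1)\ge\rho(w(0),\ga)$.
\item[{\bf ii)}] The function $\rho(\cdot,\ga)$ is bounded above, and
\begin{equation}\label{contract}
0\le\rho(\al,\ga)-\rho(\al',\ga)<\al-\al'\qquad\hbox{whenever $\al'<\al$.}
\end{equation}
\end{itemize}
\end{Corollary}

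\begin{proof}
By Lemma \ref{sup}, $u_\al$ is the largest subsolution with value at most $\al$ at $0$. By Lemma \ref{bump} with $J=(0,1]$, it is a supersolution in $(0,1]$.

The function $u_{w(0)}-w$ is nonpositive at $0$, hence everywhere by Proposition \ref{key}. This proves {\bf i)}.

The function $\rho(\cdot,\ga)$ is nondecreasing by definition, and bounded above by Lemma \ref{sup} applied to all subsolutions. Since $u_\al-(\al-\al')$ is a subsolution with value at most $\al'$ at $0$, we have $u_\al-u_{\al'}\le\al-\al'$ in $[0,1]$. Equality at $1$ would produce a positive maximum there, which Proposition \ref{key} excludes.
\end{proof}

\section{Comparison and existence on the network}\label{network}

Both results follow by applying the previous section along the arcs through one point of $\Gamma$.

\begin{Theorem}\label{comparison}
If $v$ is a subsolution and $w$ a supersolution to \eqref{HJ}, then $v\le w$ in $\Gamma$.
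\end{Theorem}

\begin{proof}
Let $x$ maximize $v-w$ in $\Gamma$. Whether or not $x$ is a vertex, Definition \ref{defsol} lets us write $x=\ga(b)$ with $b\in(0,1]$ and $w\circ\ga$ a supersolution in $(0,1)\cup\{b\}$. Proposition \ref{key} gives $v(x)\le w(x)$.
\end{proof}

\begin{Theorem}\label{existence}
The supremum $u$ of all subsolutions to \eqref{HJ} is the unique solution to \eqref{HJ}.
\end{Theorem}

\begin{proof}
Uniqueness follows from Theorem \ref{comparison}. By Lemma \ref{sup}, applied on each arc, $u$ is itself a subsolution. It satisfies Definition \ref{defsol} {\bf i)}, since otherwise Lemma \ref{bump} with $J=(0,1)$ would raise it inside an arc without changing it at the vertices.

Suppose that {\bf ii)} fails at a vertex $x$. We apply Lemma \ref{bump} to $u\circ\ga$ for each of the finitely many arcs $\ga$ ending at $x$, with $b=1$, $J=(2/3,1]$ and a common $\de$. The sets $\ga([2/3,1])$ meet only at $x$, even for the two orientations of a loop, and all the modified functions equal $u(x)+\de$ there. They therefore fit together into a subsolution to \eqref{HJ} that exceeds $u$ at $x$, which is impossible.
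\end{proof}

\section{The discrete functional equation}\label{dfe}

The equation associated with \eqref{HJ} in \cite{PS}, for an unknown $U:\VV\to\R$, is
\begin{equation}\label{DFE}\tag{{\bf DFE}$_\la$}
U(x)=\min_{\ter(\ga)=x}\rho(U(\oo(\ga)),\ga)\qquad\hbox{for all $x\in\VV$.}
\end{equation}
Its subsolutions and supersolutions are defined by writing $\le$ and $\ge$, respectively, in place of the equality.

\begin{Theorem}\label{discrete}\hfill
\begin{itemize}
\item[{\bf i)}] Subsolutions and supersolutions to \eqref{HJ} restrict on $\VV$ to subsolutions and supersolutions to \eqref{DFE}, respectively.
\item[{\bf ii)}] If $U$ is a subsolution and $W$ a supersolution to \eqref{DFE}, then $U\le W$.
\item[{\bf iii)}] Equation \eqref{DFE} has exactly one solution, the trace of the solution to \eqref{HJ}. In particular, a solution to \eqref{DFE} extends in a unique way to a solution to \eqref{HJ}.
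\end{itemize}
\end{Theorem}

\begin{proof}
Item {\bf i)} is the definition of $\rho$ for subsolutions, and follows from Corollary \ref{rho} {\bf i)} for supersolutions. For {\bf ii)} we argue as in \cite{PS}. Suppose that $U-W$ has maximum $M>0$, attained at $x$, and choose an arc $\ga$ from some $y$ to $x$ with $W(x)\ge\rho(W(y),\ga)$. Since $U(y)\le W(y)+M$, \eqref{contract} leads to the contradiction
\[
M=U(x)-W(x)\le\rho(W(y)+M,\ga)-\rho(W(y),\ga)<M.
\]
Item {\bf iii)} follows from {\bf i)}, {\bf ii)} and Theorem \ref{existence}.
\end{proof}

\section{Representation formulae and $\la$--Aubry sets}\label{formulae}

From now on $U$ is the solution to \eqref{DFE}. For a path $\xi=(\ga_1,\dots,\ga_n)$ we put
\[
\rho(\cdot,\xi)=\rho(\cdot,\ga_n)\circ\dots\circ\rho(\cdot,\ga_1).
\]
The properties in Corollary \ref{rho} {\bf ii)} are preserved by composition, so $\rho(\cdot,\xi)$ has them too. Iterating \eqref{DFE} along $\xi$ gives, by monotonicity,
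\begin{equation}\label{along}
U(\ter(\xi))\le\rho(U(\oo(\xi)),\xi).
\end{equation}

\begin{Lemma}\label{fixed}
If $\eta$ is a cycle based on $y$, then $\rho(\cdot,\eta)$ has a unique fixed point $\be(\eta)$, and $U(y)\le\be(\eta)$.
\end{Lemma}

\begin{proof}
The function $\al\mapsto\rho(\al,\eta)-\al$ is continuous, strictly decreasing, and tends to $-\infty$ as $\al\to+\infty$. By \eqref{along} it is nonnegative at $U(y)$.
\end{proof}

\begin{Definition}
Following \cite{PS}, we set
\[
f(y)=\inf\{\be(\eta)\mid\eta\ \hbox{cycle based on $y$}\}\qquad\hbox{for $y\in\VV$.}
\]
The \emph{$\la$--Aubry set} $\A_\la$ consists of the vertices $y$ such that $U(y)=\be(\eta)$ for some cycle $\eta$ based on $y$.
\end{Definition}

Every vertex is the base of a cycle of the form $(\ga,-\ga)$, so Lemma \ref{fixed} yields $U\le f<+\infty$. We can now complete the proof of the main theorem.

\begin{Theorem}\label{main}
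Under {\bf (H1)} and {\bf (H2)}, problem \eqref{HJ} has exactly one solution. Its trace $U$ on $\VV$ is the only solution to \eqref{DFE}, and for every $x\in\VV$
\begin{equation}\label{first}
U(x)=\min\{\rho(f(\oo(\xi)),\xi)\mid\xi\ \hbox{path with $\ter(\xi)=x$}\},
\end{equation}
the minimum being attained by a simple path. Moreover $\A_\la\ne\emptyset$ and
\begin{equation}\label{second}
U(x)=\min\{\rho(U(y),\xi)\mid y\in\A_\la,\ \xi\ \hbox{simple path from $y$ to $x$}\}.
\end{equation}
\end{Theorem}

\begin{proof}
By Theorems \ref{existence} and \ref{discrete}, only the formulae remain to be proved. If $\xi$ is a path from $y$ to $x$ and $\eta$ is a cycle based on $y$, then \eqref{along} and monotonicity give
\begin{equation}\label{chain}
U(x)\le\rho(U(y),\xi)\le\rho(f(y),\xi)\le\rho(\be(\eta),\xi).
\end{equation}
It suffices to obtain equality throughout, with $y\in\A_\la$ and $\xi$ simple.

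Starting from $x_0=x$, we use \eqref{DFE} to choose successively vertices $x_i$ and arcs $\ga_i$ from $x_i$ to $x_{i-1}$ such that
\[
U(x_{i-1})=\rho(U(x_i),\ga_i).
\]
We stop at the first repetition, say $x_k=x_j=:y$ with $0\le j<k$. The cycle $\eta=(\ga_k,\dots,\ga_{j+1})$ satisfies $\rho(U(y),\eta)=U(y)$. Hence $\be(\eta)=U(y)$ and $y\in\A_\la$. Let $\xi=(\ga_j,\dots,\ga_1)$ if $j>0$, and $\xi=\eta$ if $j=0$. This is a simple path from $y$ to $x$, and $U(x)=\rho(U(y),\xi)=\rho(\be(\eta),\xi)$. So the two ends of \eqref{chain} agree.
\end{proof}

\appendix

\section{Networks and paths}\label{graphs}

An \emph{arc} is a regular curve $\ga:[0,1]\to\R^N$ that is injective, except that $\ga(0)=\ga(1)$ is permitted; in that case it is a \emph{loop}. Its reverse $-\ga$ is the arc $s\mapsto\ga(1-s)$. A \emph{network} $\Gamma$ is the union of the images of a finite family $\EN$ of arcs, closed under reversal, such that $\ga((0,1))$ does not meet $\tilde\ga([0,1])$ unless $\tilde\ga=\pm\ga$. The \emph{vertices} are the endpoints of the arcs. Since the arcs are compact and finitely many, a function $u$ on $\Gamma$ is continuous exactly when every $u\circ\ga$ is.

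The edges of the abstract graph used in \cite{PS} correspond bijectively to the arcs, and we identify the two. A \emph{path} is a sequence $\xi=(\ga_1,\dots,\ga_n)$ of $n\ge1$ arcs with $\ter(\ga_i)=\oo(\ga_{i+1})$ for $i<n$. It goes from $\oo(\xi)=\oo(\ga_1)$ to $\ter(\xi)=\ter(\ga_n)$. It is a \emph{cycle based on} $y$ if $\oo(\xi)=\ter(\xi)=y$. It is \emph{simple} if the vertices it visits are distinct, apart possibly from the first and the last being equal.

\section{Basic material on Perron's method}\label{perron}

We keep the notation of Section \ref{local}. Being a subsolution is a local property. It passes to the maximum of two functions, because a supertangent to the maximum at a point is a supertangent there to one of the two.

\begin{proof}[Proof of Lemma \ref{sup}]
Fix a member $v_0$ of the family and replace each member $v$ by $\max\{v,v_0\}$. This does not change the supremum $u$. All supergradients of members at points of $(0,1)$ now satisfy $H(s,p)\le-\la\min v_0$, so by {\bf (H2)} they satisfy $|p|\le L$ for a common constant $L$. Lemma \ref{mean}, applied to $v(s)$ and to $v(1-s)$, shows that each member $v$ is $L$--Lipschitz. It also gives a point $c\in(0,1)$ with $D^+v(c)\ne\emptyset$, and there $\la\,v(c)\le-\min H$. The family is thus uniformly bounded, and $u$ is finite and $L$--Lipschitz.

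Let $\varphi$ be a supertangent to $u$ at $s_0\in(0,1)$, with $\varphi\ge u$ in a compact neighborhood $K\subset(0,1)$ of $s_0$. Take members $v_n$ with $v_n(s_0)\to u(s_0)$, and let $s_n$ maximize $v_n(s)-\varphi(s)-(s-s_0)^2$ in $K$. Then
\[
\big(\varphi(s_n)-v_n(s_n)\big)+(s_n-s_0)^2\le u(s_0)-v_n(s_0).
\]
Both terms on the left are nonnegative, so $s_n\to s_0$ and $v_n(s_n)\to u(s_0)$. For large $n$ we therefore have
\[
\la\,v_n(s_n)+H\big(s_n,\varphi'(s_n)+2(s_n-s_0)\big)\le0,
\]
and in the limit $\la\,u(s_0)+H(s_0,\varphi'(s_0))\le0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{bump}]
Take a subtangent $\varphi$ to $v$ at $b$ such that $\la\,\varphi(b)+H(b,\varphi'(b))<0$, and set
\[
\psi(s)=\varphi(s)+\de-(s-b)^2,\qquad K=[b-r,b+r]\cap[0,1].
\]
If $r>0$ is small enough, then $K\subset J$, $\varphi\le v$ in $K$, and $\la\,\psi+H(s,\psi')<0$ in $K$ for every $\de\in(0,r^2)$. Consider the function equal to $\max\{v,\psi\}$ in $K$ and to $v$ elsewhere. It is a maximum of two subsolutions where $|s-b|<r$, and it coincides with $v$ where $|s-b|>\sqrt\de$. These two relatively open sets cover $[0,1]$, so the function is continuous and a subsolution. Its value at $b$ is $v(b)+\de$.
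\end{proof}

\end{document}
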